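\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Reduction of delays in coupled dynamical systems: A proof by one pass through the cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns a theorem of L{\"u}cken, Pade and Knauer on connected
networks of delay-coupled systems. It states that the nodes can be shifted in
time so that the delays vanish on a spanning tree, while every other link
carries the roundtrip of its fundamental semicycle. Hence the number of delays
can be reduced to the cycle space dimension. We give a proof of a few lines.
It visits every cut of the network once, in any order, and shifts one side by
the least delay across the cut. Such a shift never destroys a zero delay,
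whichever cut is taken. Consequently, the proof needs no intermediate trees,
no rule for selecting cuts, no termination argument and no linear programming.
\end{abstract}

\section{Introduction}

Models of interacting neurons \cite{Campbell2007}, lasers \cite{Soriano2013}
or populations \cite{Kuang1993} often contain a separate time delay for each
connection. Many of these parameters are redundant, because the delays change
when each node is given its own origin of time. For example, consider the
unidirectional ring
\[
\dot{x}_{j}(t)=f_{j}\left(x_{j}(t),x_{j-1}(t-\tau_{j-1})\right),
\quad j=1,\dots,N \pmod N.
\]
The componentwise timeshift transformation (CTT)
\begin{equation}
y_{j}(t)=x_{j}(t+\eta_{j})\label{eq:ctt}
\end{equation}
replaces $\tau_{j}$ by $\tau_{j}+\eta_{j}-\eta_{j+1}$. Baldi and Atiya
\cite{Baldi1994} observed that the choice $\eta_{j}=\tau_{1}+\dots+\tau_{j-1}$
leaves a single delayed link, which carries the sum of all delays. In circuit
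design the same transformation is known as retiming \cite{Leiserson1991}.

L{\"u}cken, Pade and Knauer \cite[Theorem~4]{LPK} extended this reduction to
all connected networks; see also their letter with Yanchuk \cite{LPKY}. They
showed that a suitable CTT removes the delays from a spanning tree and keeps
all other delays non-negative. The difficulty lies in the sign condition. If
two parallel links have delays $1$ and $2$, then either link is a spanning
tree, but removing the delay from the second leaves $-1$ on the first.

Several proofs are available. The one in \cite{LPK,LPKY} alternates between
two stages. It computes a minimum spanning tree by Kruskal's algorithm, and
then shifts one side of the fundamental cut of the tree link with least
positive delay. Wagemakers and Sanju{\'a}n \cite{Wagemakers2017} obtain $N-1$
zero delays from a basic feasible solution of a linear program. Indeed, the
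theorem follows from the classical facts that the polyhedron of feasible
potentials, normalized at one node, has a vertex, and that the constraints
which are tight at a vertex contain a spanning tree
\cite{Rockafellar1984,Borgwardt2014}. If some node reaches all others along
directed paths, one may simply take the shortest path distances from it as
timeshifts, but this does not cover all connected networks.

The simplest general argument known to us, and the closest to ours, is the
procedure \texttt{feasible\_tree} of Gansner, Koutsofios, North and Vo
\cite{Gansner1993}, which was designed for graph drawing. In the present
language, it finds a maximal tree of zero-delay links through a fixed node.
While this tree is not spanning, it shifts the tree forwards or backwards by
the least delay between the tree and the remaining nodes, and finds a maximal
tree again. It terminates because the tree grows.

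Thus the shift of one side of a cut is a known operation, and we take it from
\cite{Gansner1993,LPK}; compare also the circuit steps in
\cite{Borgwardt2014}. In \cite{Gansner1993,LPK}, a tree is kept up to date in
order to select a cut that avoids the zero delays obtained so far. Our
observation is that no selection is needed. If a link of zero delay crosses the
cut, then the least delay across the cut is zero, and the shift does nothing.
One may therefore treat \emph{all} cuts, in an order that depends neither on
the links nor on the delays. We are not aware of an earlier proof of this form.

In Sec.~\ref{sec:networks} we fix the notation. The theorem is proved in
Sec.~\ref{sub:tree}, and in Sec.~\ref{sub:generic} we recall why the resulting
number of delays is generically minimal. The invariance of stability under the
CTT is a separate subject of \cite{LPK}, which we neither use nor reprove.

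\section{Networks with delayed links\label{sec:networks}}

We follow the notation of \cite{LPK}. A network consists of nodes
$\mathcal{N}=\{1,\dots,N\}$ and a set $\mathcal{E}$ of $L$ directed links.
Loops and parallel links are allowed. A link $\ell$ has a source $s(\ell)$, a
target $t(\ell)$ and a delay $\tau(\ell)\ge0$. It is \emph{instantaneous} if
its delay is zero. The network is \emph{connected} if any two nodes are joined
by a path when directions are ignored. With $I_{j}=\{\ell:t(\ell)=j\}$, the
dynamics are given by
\begin{equation}
\dot{x}_{j}(t)=f_{j}\Big(\big(x_{s(\ell)}(t-\tau(\ell))\big)_{\ell\in I_{j}}\Big),
\quad j=1,\dots,N.\label{eq:system}
\end{equation}
Substituting (\ref{eq:ctt}) gives a system of the same form with delays
\begin{equation}
\tilde{\tau}(\ell)=\tau(\ell)-\eta_{t(\ell)}+\eta_{s(\ell)}.\label{eq:new}
\end{equation}
Several CTTs in succession form a single CTT, whose timeshifts are the sums of
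the individual ones. To \emph{shift a set of nodes by $\delta$} means to apply
the CTT with $\eta_{j}=\delta$ on this set and $\eta_{j}=0$ elsewhere. By
(\ref{eq:new}), the links entering the set lose $\delta$, those leaving it gain
$\delta$, and all other links keep their delays.

\section{Reduction of the number of delays}

\subsection{Existence of an instantaneous spanning tree\label{sub:tree}}

We need the following standard notions.

\begin{definition}
A semicycle $c=(\ell_{1},\dots,\ell_{k})$ is a cycle of the underlying
undirected multigraph. Let it pass through the nodes
$j_{0},j_{1},\dots,j_{k}=j_{0}$. Put $\sigma_{i}=1$ if $\ell_{i}$ points from
$j_{i-1}$ to $j_{i}$, and $\sigma_{i}=-1$ otherwise. The delay sum and the
roundtrip of $c$ are
\[
\Sigma_{\tau}(c)=\sum_{i=1}^{k}\sigma_{i}\tau(\ell_{i})
\quad\text{and}\quad
\mathrm{rt}(c)=\left|\Sigma_{\tau}(c)\right|.
\]
\end{definition}

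\begin{definition}
A spanning tree is a set $S\subseteq\mathcal{E}$ which connects all nodes and
contains no semicycle. For $\ell\notin S$, the fundamental semicycle $c(\ell)$
consists of $\ell$, traversed forwards, and the path in $S$ from $t(\ell)$ back
to $s(\ell)$.
\end{definition}

\begin{definition}
A cut is a partition of $\mathcal{N}$ into two non-empty sets, called its
sides. A link crosses the cut if it has one end on each side.
\end{definition}

In a connected network every cut is crossed by some link. Conversely, a set of
links which has a member across every cut contains a spanning tree. Indeed, it
connects all nodes, since otherwise one of its components would be a side of an
uncrossed cut, and a minimal connecting subset contains no semicycle.

To identify the delays outside the tree we use the well-known invariance of
delay sums, cf.\ \cite{Leiserson1991,LPK}.

\begin{lemma}\label{lem:sum}
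If $\tilde{\tau}$ is given by (\ref{eq:new}), then
$\Sigma_{\tilde{\tau}}(c)=\Sigma_{\tau}(c)$ for every semicycle $c$.
\end{lemma}

\begin{proof}
The difference is $\sum_{i=1}^{k}(\eta_{j_{i-1}}-\eta_{j_{i}})=0$.
\end{proof}

We now come to the reduction theorem.

\begin{theorem}[L{\"u}cken, Pade and Knauer]\label{thm:main}
For every connected network (\ref{eq:system}) there are timeshifts
$\eta_{j}\ge0$ and a spanning tree $S$ such that
\[
\tilde{\tau}(\ell)=0\ \text{ for }\ell\in S,
\qquad
\tilde{\tau}(\ell)=\mathrm{rt}(c(\ell))\ \text{ for }\ell\notin S.
\]
\end{theorem}

\begin{proof}
Go through all cuts once, in any order. At each cut, take a crossing link whose
current delay $\delta$ is least, and shift the side containing its target by
$\delta$. This link becomes instantaneous. Only crossing links change their
delays, and they change by $\pm\delta$. Hence no delay becomes negative.
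Moreover, every instantaneous link stays instantaneous, for if it crosses the
cut, then $\delta=0$. At the end, therefore, every cut is crossed by an
instantaneous link, and so the instantaneous links contain a spanning tree $S$.

Let $\eta_{j}\ge0$ be the total shift of node $j$, so that $\tilde{\tau}$ is
the final delay distribution. For $\ell\notin S$, Lemma~\ref{lem:sum} gives
$\Sigma_{\tau}(c(\ell))=\Sigma_{\tilde{\tau}}(c(\ell))=\tilde{\tau}(\ell)\ge0$.
Thus $\tilde{\tau}(\ell)=\mathrm{rt}(c(\ell))$.
\end{proof}

Table~\ref{tab:example} illustrates the proof for the network with links
\[
\ell_{1}:1\to2,\quad \ell_{2}:3\to2,\quad \ell_{3}:3\to4,\quad \ell_{4}:1\to4
\]
and delays $1,5,2,7$. Here no node reaches all others along directed paths.
The total timeshifts are $(\eta_{1},\dots,\eta_{4})=(5,6,1,3)$, and the tree is
$S=\{\ell_{1},\ell_{2},\ell_{3}\}$. The remaining link carries the roundtrip
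$7-2+5-1=9$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|cccc|}
\hline
cut & $\delta$ & shifted side & $\ell_{1}$ & $\ell_{2}$ & $\ell_{3}$ & $\ell_{4}$\\
\hline
\multicolumn{3}{|c|}{initial delays} & 1 & 5 & 2 & 7\\
\hline
$1\mid234$ & 1 & $\{2,3,4\}$ & 0 & 5 & 2 & 6\\
$2\mid134$ & 0 & -- & 0 & 5 & 2 & 6\\
$3\mid124$ & 2 & $\{1,2,4\}$ & 0 & 3 & 0 & 6\\
$4\mid123$ & 0 & -- & 0 & 3 & 0 & 6\\
$12\mid34$ & 3 & $\{1,2\}$ & 0 & 0 & 0 & 9\\
$13\mid24$ & 0 & -- & 0 & 0 & 0 & 9\\
$14\mid23$ & 0 & -- & 0 & 0 & 0 & 9\\
\hline
\end{tabular}
\caption{\label{tab:example}One pass through the seven cuts of a network with
four nodes. Each row shows the delays after the indicated cut has been treated.}
\end{table}

The proof visits $2^{N-1}-1$ cuts, so it is not meant as an efficient
algorithm. At most $N-1$ of them have $\delta>0$, because each such step joins
components of the graph of instantaneous links. For computations one should
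visit only these cuts. Taking the component of a fixed node as one side at
every step achieves this, and recovers the procedure of \cite{Gansner1993}.

\subsection{Generic minimality of the number of delays\label{sub:generic}}

A spanning tree has $N-1$ links. Hence Theorem~\ref{thm:main} leaves at most
$C=L-N+1$ non-zero delays, where $C$ is the cycle space dimension. For
completeness we include the dimension count of \cite{LPK}, which shows that
this number is optimal for almost all $\tau$.

Suppose that some $\tilde{\tau}$ of the form (\ref{eq:new}) takes only $m<C$
different non-zero values, on the sets of links $E_{1},\dots,E_{m}$. Then
$\tau\in\mathbb{R}^{L}$ lies in the space spanned by the indicator vectors of
these sets and the image of the linear map
$\eta\mapsto(\eta_{t(\ell)}-\eta_{s(\ell)})_{\ell\in\mathcal{E}}$. This map
vanishes on constant vectors, so the space has dimension at most $m+N-1<L$.
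There are finitely many choices of $E_{1},\dots,E_{m}$. Thus all such $\tau$
lie in a finite union of proper subspaces, which is a null set.

\section{Conclusion}

We have proved the delay reduction theorem of \cite{LPK} for all weakly
connected multidigraphs with non-negative delays, including the formula for the
remaining delays. The proof rests on one property of the shift by the least
delay across a cut: it provides this cut with an instantaneous link and
preserves all links that are already instantaneous. Since this holds for every
cut, the cuts can be treated one after another without any bookkeeping.

Compared with \cite{LPK}, this removes Kruskal's algorithm, the fundamental
cuts with their minimality property, and the repeated construction of trees.
Compared with the polyhedral arguments, it removes the existence of vertices
and their description by spanning trees. The argument of \cite{Gansner1993} is
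already short, and the gain over it is accordingly smaller. We keep its
elementary shift and dispense with the growing tree, the choice of the cut, and
the proof of progress. A tree appears only once, after all timeshifts have been
fixed.

\end{document}
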